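\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Probability distributions with generalized binomial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real parameters $0<q<p$, $a>0$, $a_1,a_2$ for which the sequence
$\Gamma(np+a)/\big(\Gamma(nq+a_1)\Gamma(n(p-q)+a_2)\big)$, $n=0,1,\ldots$, is positive definite.
This extends the characterization of positive definite binomial and Raney sequences
due to M{\l}otkowski and Penson. The answer depends only on $q/p$ and on a point of a plane.
The admissible region is bounded by two half-lines, a segment and, if $p\ne2q$, an analytic arc
with explicit endpoints. The arc is the set where the density has a double zero.
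We show that the region cannot be described by polynomial inequalities in the parameters
and that, unlike for the binomial and Raney sequences, positive definiteness
does not imply infinite divisibility.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{generalized binomial sequence} we mean a sequence
\begin{equation}\label{seq}
s_n=\frac{\Gamma(np+a)}{\Gamma(nq+a_1)\,\Gamma\big(n(p-q)+a_2\big)},\qquad n=0,1,2,\ldots,
\end{equation}
where $0<q<p$, $a>0$ and $a_1,a_2\in\mathbb{R}$. We ask when it is \textit{positive definite},
that is, when it is the moment sequence of a positive measure on $\mathbb{R}$.
The two slopes in the denominator add up to $p$ in (\ref{seq}). With any other positive slopes
$|s_n|^{1/n}$ would tend to $0$ or to $\infty$, and no compactly supported measure would have these moments.

The basic examples are the binomial sequence $\binom{np+r}{n}$ and, up to the factor $r$,
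the Raney sequence $\binom{np+r}{n}\frac{r}{np+r}$. Building on \cite{mlotkowski},
M{\l}otkowski and Penson \cite{mp} proved that for $p\ge1$ the former is positive definite exactly when
$-1\le r\le p-1$, and the latter exactly when $0\le r\le p$.

Here we solve the problem for the whole family (\ref{seq}). By symmetry we may assume that $q\le p/2$. Put
\begin{equation}\label{param}
\alpha:=\frac{q}{p},\qquad \beta:=1-\alpha,\qquad b:=a_1-\alpha a,\qquad c:=a_2-\beta a,
\end{equation}
\begin{equation}\label{bzero}
h:=\sqrt{\frac{1-\alpha\beta}{3}},\qquad b_0:=\frac{\beta-h}{2},\qquad
c_0:=\frac{\alpha+h}{2}=\frac12-b_0,
\end{equation}
and, with $\rho:=\alpha^{-\alpha}\beta^{-\beta}$,
\begin{equation}\label{defV}
V_{b,c}(x):=\sum_{k=0}^{\infty}\frac{(-\rho x)^k}{k!\,\Gamma(b-\alpha k)\,\Gamma(c-\beta k)},\qquad |x|<1.
\end{equation}
We will show (Theorem~\ref{main}) that (\ref{seq}) is positive definite if and only if
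$b\ge0$ and $c\ge\kappa(b)$, where
\[
\kappa(0)=\beta,\qquad\qquad \kappa(b)=\max\{1/2-b,\,0\}\quad\mbox{for }b\ge b_0,
\]
while for $0<b<b_0$ the number $\kappa(b)$ is the unique $c>1/2-b$ for which $V_{b,c}$
has a multiple zero in $(0,1)$. The binomial and Raney sequences lie on the lines $b+c=1$ and $b+c=2$,
which do not meet this curved part of the boundary.

The theorem of \cite{mp} has been revisited several times. Liu and Pego \cite{liupego} reproved it
with Pick functions, and Forrester and Liu \cite{forresterliu} parametrized the Raney densities for all real $p>1$.
Zhu \cite[Theorem~1.5]{zhu} gave a sufficient condition for the binomial coefficients along a ray
of Pascal's triangle; in our notation it reads $b,c\ge0$, $b+c=1$. His result allows additional factors of the form
$1/(dn+e)$ and was recently applied in \cite{maoshi}.
Simon \cite{simon} observed that the positive definite binomial and Raney sequences with $p\ge1$ are
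\textit{infinitely divisible}: all their positive powers are moment sequences on $[0,\infty)$.
He also raised the problem of extending the characterization of \cite{mp} to other quotients of gamma functions.
For these \textit{moments of Gamma type} \cite{janson} some necessary and some sufficient conditions are known,
see \cite{bck,ksw,kp,wang}. In particular Karp and Prilepkina \cite{kp} reduced infinite divisibility
to the nonnegativity of an elementary function. We will use their criterion,
but it does not give the full answer: along the arc $c=\kappa(b)$, $0<b<b_0$, the sequence (\ref{seq})
is positive definite and not infinitely divisible.
Other cases of Simon's problem (more gamma factors in the numerator or in the denominator,
unbounded support) are not treated here.

In Section~2 we reduce the problem to the nonnegativity of $V_{b,c}$.
Section~3 contains the inequalities which give the straight parts of the boundary.
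The key step is made in Section~4, where we prove that in the remaining range $V_{b,c}$ has
at most two zeros in $(0,1)$. The characterization follows in Section~5.
In Section~6 we show that the arc is analytic, find its behavior at $b=0$ and deduce
that the admissible set of triples $(\alpha,b,c)$ is not semialgebraic.
The last section returns to the binomial and Raney sequences.

\section{Mellin transform}

Throughout, $0<\alpha\le1/2$ is fixed. For real $b,c$ we write $\mu:=b+c-1/2$ and
\[
\Phi_{b,c}(z):=\frac{\rho^{-z}\,\Gamma(z)}{\Gamma(\alpha z+b)\Gamma(\beta z+c)},\qquad
g_{b,c}(z):=\frac{\rho^{z}\,\Gamma(\alpha z+1-b)\Gamma(\beta z+1-c)}{\Gamma(z+1)},
\]
so that $s_n=\rho^{np+a}\Phi_{b,c}(np+a)$. The subscripts $b,c$ will often be omitted.
By Stirling's formula,
\begin{equation}\label{stirling}
\Phi(z)=Az^{-\mu}\big(1+O(1/z)\big),\qquad g(z)=O\big(|z^{-\mu}|\big),\qquad
A:=\frac{\alpha^{1/2-b}\beta^{1/2-c}}{\sqrt{2\pi}},
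\end{equation}
as $z\to\infty$, $|\arg z|\le3\pi/4$, locally uniformly in $(b,c)\in\mathbb{C}^2$.
The reflection formula gives
\begin{equation}\label{reflection}
\Phi(z)=\frac{\sin\pi(\alpha z+b)\,\sin\pi(\beta z+c)}{\pi\sin\pi z}\,g(-z).
\end{equation}
It also shows that, whenever $g(k)$ is finite, the coefficient of $x^k$ in (\ref{defV}) equals
\begin{equation}\label{coeff}
\pi^{-2}g(k)\,w_k,\qquad\mbox{where}\quad w_k:=\sin\pi(b-\alpha k)\,\sin\pi(c+\alpha k).
\end{equation}
Hence $V_{b,c}(x)$ is an analytic function of $(b,c,x)$ for $|x|<1$.

The integral representation in the next lemma is a case of known facts on the Fox $H$-function
\cite{kp,kp2}. We include a proof, as we need uniformity in the parameters.

\begin{lemma}\label{mellin}
Let $\mu\ge0$. Put $A_0:=A$ if $\mu=0$ and $A_0:=0$ if $\mu>0$. Then
\begin{equation}\label{mellinformula}
\Phi(z)=A_0+\int_0^1x^{z-1}V(x)\,dx,\qquad z>0,
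\end{equation}
and the integral converges absolutely. Moreover,
\begin{equation}\label{edge}
V(e^{-t})=\frac{A\,t^{\mu-1}}{\Gamma(\mu)}+O(1)\qquad\mbox{as }t\to0^+,
\end{equation}
locally uniformly in the half-plane $\mu>0$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the contour formed by the rays $1+re^{\pm3\pi\mathrm{i}/4}$, $r\ge0$, and oriented upwards.
By (\ref{stirling}) and (\ref{reflection}), $\Phi$ is bounded on the segments $\Re\zeta=-N-1/2$
joining the two rays, uniformly for large integers $N$. The residue of $\Phi(\zeta)x^{-\zeta}$
at $\zeta=-k$ is the $k$th term of (\ref{defV}). Therefore
\begin{equation}\label{contour}
V(e^{-t})=\frac{1}{2\pi\mathrm{i}}\int_{\mathcal{C}}\big(\Phi(\zeta)-A_0\big)e^{t\zeta}\,d\zeta,\qquad t>0.
\end{equation}
On $\mathcal{C}$ and to the right of it we have $\Phi(\zeta)-A_0=O(|\zeta|^{-\varepsilon})$ for some $\varepsilon>0$.
For $z>1$ we can thus apply Fubini's theorem and close the contour on the right:
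\[
\int_0^\infty e^{-zt}V(e^{-t})\,dt
=\frac{1}{2\pi\mathrm{i}}\int_{\mathcal{C}}\frac{\Phi(\zeta)-A_0}{z-\zeta}\,d\zeta=\Phi(z)-A_0.
\]
Since $V$ is bounded near $0$, this extends by analyticity to all $z>0$.

If $\mu>0$ then $\Phi(\zeta)-A\zeta^{-\mu}$ is absolutely integrable on $\mathcal{C}$, locally uniformly
in $(b,c)$, so it contributes $O(1)$ to (\ref{contour}) for $t\le1$.
By Hankel's formula, $A\zeta^{-\mu}$ contributes $At^{\mu-1}/\Gamma(\mu)$.
\end{proof}

Consider the closed set
\[
\Sigma:=\big\{(b,c)\in\mathbb{R}^2:\ b+c\ge1/2\ \mbox{ and }\ V_{b,c}\ge0\mbox{ on }(0,1)\big\}.
\]

\begin{proposition}\label{reduction}
For any $p,a>0$ the sequence (\ref{seq}) is positive definite if and only if $(b,c)\in\Sigma$.
In this case $\Phi$ is positive and nonincreasing on $(0,\infty)$, and $b,c\ge0$.
\end{proposition}

\begin{proof}
We may replace $s_n$ by $m_n:=\Phi(np+a)$. If $\mu\ge0$ then, by (\ref{mellinformula}), the $m_n$
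are the moments of the image of the finite signed measure
\begin{equation}\label{measure}
A_0\delta_1+x^{a-1}V(x)\,dx,\qquad x\in(0,1],
\end{equation}
under the map $x\mapsto x^p$. This proves sufficiency.

Conversely, let the $m_n$ be the moments of a positive measure $\nu$. As $m_n\sim A(np)^{-\mu}$, the support of $\nu$
lies in $[-1,1]$. Then $m_n$ is bounded, so $\mu\ge0$. A finite signed measure on $[-1,1]$ is determined
by its moments, hence (\ref{measure}) is positive and $(b,c)\in\Sigma$.

For $(b,c)\in\Sigma$ formula (\ref{mellinformula}) shows that $\Phi$ is positive and nonincreasing.
If $b<0$ or $c<0$ then $\Phi$ would vanish at the positive point $-b/\alpha$ or $-c/\beta$.
\end{proof}

For $(b,c)\in\Sigma$ we therefore obtain a probability distribution with moments $s_n/s_0$.
It is the normalized image of (\ref{measure}) under $x\mapsto(\rho x)^p$.
Its support is $[0,\rho^p]$, and it has an atom, at $\rho^p$, only when $b+c=1/2$.

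As in \cite{mp}, we will use Mellin convolution with modified beta densities.

\begin{lemma}\label{beta}
Let $(b,c)\in\Sigma$, $\mu>0$. Then for $0<\varepsilon\le1$ and $0<x<1$
\[
V_{b,c+\varepsilon}(x)\ge\frac{x^{c/\beta}}{\beta\,\Gamma(\varepsilon)}\int_x^1V_{b,c}(y)\,y^{-c/\beta-1}\,dy>0.
\]
The same bound holds for $V_{b+\varepsilon,c}(x)$, with $c/\beta$ and $\beta$ replaced by $b/\alpha$ and $\alpha$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\Phi_{b,c+\varepsilon}(z)}{\Phi_{b,c}(z)}=\frac{\Gamma(\beta z+c)}{\Gamma(\beta z+c+\varepsilon)}
=\int_0^1x^{z-1}K(x)\,dx,\qquad
K(x):=\frac{x^{c/\beta}(1-x^{1/\beta})^{\varepsilon-1}}{\beta\,\Gamma(\varepsilon)}.
\]
Thus $V_{b,c+\varepsilon}(x)=\int_x^1V_{b,c}(y)K(x/y)\,dy/y$ almost everywhere.
Since $(1-x^{1/\beta})^{\varepsilon-1}\ge1$, the first inequality holds almost everywhere,
and by continuity everywhere. The second one holds because $V_{b,c}$ is analytic, nonnegative
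and not identically zero. The proof for $b$ is the same.
\end{proof}

\section{Infinite divisibility}

For $t\in\mathbb{R}$ define
\[
P_{b,c}(t):=\frac{1}{1-e^{-t}}-\frac{e^{-bt/\alpha}}{1-e^{-t/\alpha}}-\frac{e^{-ct/\beta}}{1-e^{-t/\beta}}.
\]
The singularity at $0$ is removable. With $B_2(x)=x^2-x+1/6$ we have
\begin{equation}\label{taylor}
P_{b,c}(t)=\mu+Dt+O(t^2),\qquad D:=\frac{1}{12}-\frac{B_2(b)}{2\alpha}-\frac{B_2(c)}{2\beta},
\end{equation}
and substituting $c=1/2-b$ we find that
\begin{equation}\label{D}
D=\frac{h^2-(\beta-2b)^2}{8\alpha\beta}\qquad\mbox{if }\mu=0.
\end{equation}
If $\alpha=1/2$ then $h=1/2$ and $b_0=0$. If $\alpha<1/2$ then
\begin{equation}\label{hbounds}
\alpha<1/2<h<\beta,
\end{equation}
because $\alpha\beta<1/4$ and $3(\beta^2-h^2)=(2\beta-1)(\beta+1)$. In this case $0<b_0<\beta/2$.

Both $(\log\Phi)'$ and $(\log g)'$ vanish at $+\infty$. Hence the formula
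$(\log\Gamma)''(z)=\int_0^\infty te^{-zt}(1-e^{-t})^{-1}dt$ yields, for $z>0$,
\begin{align}
-(\log\Phi)'(z)&=\int_0^\infty e^{-zt}P(t)\,dt&&\mbox{if }b,c\ge0,\label{levyphi}\\
-(\log g)'(z)&=\int_0^\infty e^{-zt}P(-t)\,dt&&\mbox{if }b,c<1.\label{levyg}
\end{align}
Recall that if $F>0$ and $-(\log F)'$ is completely monotone on $(0,\infty)$ then so is $F$.
By Bernstein's theorem we then have $F(z)=\int_{(0,1]}y^z\,d\gamma(y)$ for a positive measure $\gamma$,
see \cite{ssv}. Consequently the set
\[
\Lambda:=\big\{(b,c):\ b,c\ge0\ \mbox{ and }\ P_{b,c}\ge0\mbox{ on }(0,\infty)\big\}
\]
is contained in $\Sigma$. By the criterion of Karp and Prilepkina
(\cite[Theorem~4]{kp}, see also \cite[Section~3.3]{simon}),
(\ref{seq}) is an infinitely divisible moment sequence if and only if $(b,c)\in\Lambda$.

For every real $t$ the value $P_{b,c}(t)$ increases with $b$ and with $c$, and for $t>0$ it is concave in $(b,c)$.
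So $\Lambda$ is closed, convex and stable under increasing $b$ or $c$.

At the point $(b_0,c_0)$ we need the sign of $P$ on both half-lines.
We find it by counting sign changes, a classical method, see \cite{karlinnovikoff}.

\begin{lemma}\label{twosided}
If $\alpha<1/2$ then $P_{b_0,c_0}(t)\ge0$ for all $t\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Write $P=P_{b_0,c_0}$ and $t=2\alpha\beta y$. Then
\[
2e^{-t/2}P(t)=\frac{1}{\sinh\alpha\beta y}-\frac{e^{h\beta y}}{\sinh\beta y}-\frac{e^{-h\alpha y}}{\sinh\alpha y}.
\]
For $0<r\le s$ consider the trapezoid $T_{r,s}(\xi):=\min\{2r,(r+s-|\xi|)_+\}$.
It is the convolution of the indicators of $[-r,r]$ and $[-s,s]$, so
$\int e^{\xi y}T_{r,s}(\xi)\,d\xi=4y^{-2}\sinh ry\,\sinh sy$. Put
\[
U(\xi):=T_{\alpha,\beta}(\xi)-T_{\alpha\beta,\beta}(\xi+h\alpha),\qquad
W(\xi):=T_{\alpha\beta,\alpha}(\xi-h\beta),\qquad T:=U-W.
\]
Then
\begin{equation}\label{trapezoid}
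\int_{\mathbb{R}}e^{\xi y}T(\xi)\,d\xi
=\frac{8e^{-t/2}}{y^2}\,\sinh\alpha y\,\sinh\beta y\,\sinh\alpha\beta y\cdot P(t).
\end{equation}
By (\ref{taylor}) and (\ref{D}) we have $P(t)=O(t^2)$. So (\ref{trapezoid}) is $O(y^3)$, which means that
$T$ is orthogonal to all polynomials of degree at most $2$.

Let $e_1:=\alpha(h-\alpha)$ and $e_2:=\alpha(h+\alpha)$. From (\ref{hbounds}) we get $0<e_1<\beta-\alpha$
and $0<e_2<\alpha<2\alpha\beta$. The function $U$ vanishes outside $[-1-e_1,1]$ and is linear between the following
points, listed in increasing order:
\[
\begin{array}{c|cccccccc}
\xi&-1-e_1&-1&\alpha-\beta-e_2&\alpha-\beta&\beta-\alpha-e_1&\beta-\alpha&1-e_2&1\\ \hline
U(\xi)&0&-e_1&-e_1&2\alpha^2&2\alpha^2&e_2&e_2&0
\end{array}
\]
Thus $|U'|\le1$, $U<2\alpha\beta=\max W$, and $U$ changes sign once, from $-$ to $+$, at a negative point.

Now we follow $T$ from left to right. Before the support of $W$ we have $T=U$.
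Where $W'=1$ the function $T$ is nonincreasing, where $W=2\alpha\beta$ it is negative,
and where $W'=-1$ it is nondecreasing. After the support of $W$ we have $\xi>0$, so $T=U\ge0$.
The signs of $T$ therefore form a subsequence of $-,+,-,+$, and there are $\xi_1\le\xi_2\le\xi_3$ such that
$\Pi(\xi)T(\xi)\ge0$ on $\mathbb{R}$, where $\Pi(\xi):=(\xi-\xi_1)(\xi-\xi_2)(\xi-\xi_3)$.

Let $Q$ be the polynomial of degree at most $2$ which interpolates $\xi\mapsto e^{\xi y}$ at $\xi_1,\xi_2,\xi_3$,
counted with multiplicity. Then $e^{\xi y}-Q(\xi)=\frac16y^3e^{\xi'y}\,\Pi(\xi)$ for some real $\xi'=\xi'(\xi)$. Hence
\[
y\int_{\mathbb{R}}e^{\xi y}T(\xi)\,d\xi=y\int_{\mathbb{R}}\big(e^{\xi y}-Q(\xi)\big)T(\xi)\,d\xi\ge0,
\]
and (\ref{trapezoid}) gives $P(t)\ge0$.
\end{proof}

\begin{proposition}\label{threepoints}
The points $(1/2,0)$, $(0,\beta)$ and $(b_0,c_0)$ belong to $\Lambda$.
\end{proposition}

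\begin{proof}
For $t=2\alpha\beta y>0$ we have
\[
2P_{1/2,0}(t)=\frac{\sinh\alpha^2y}{\sinh\alpha\beta y\,\sinh\alpha y}-\frac{1}{\sinh\beta y}\ge0,
\]
because $\sinh x/\sinh\alpha x$ increases on $(0,\infty)$ and $\beta y\ge\alpha y$.
So $(1/2,0)\in\Lambda$, and then $(\beta,0)\in\Lambda$. Since $P_{0,\beta}(t)=e^{-t}P_{\beta,0}(t)$,
also $(0,\beta)\in\Lambda$. The third point equals the second one if $\alpha=1/2$,
and otherwise Lemma~\ref{twosided} applies.
\end{proof}

The negative half-line gives information on the coefficients (\ref{coeff}).

\begin{proposition}\label{dual}
Let $\alpha<1/2$, $0\le b\le b_0$ and $1/2-b\le c<1$. Then there is a nonzero finite positive measure $\gamma$
on $(0,1]$ such that $g_{b,c}(k)=\int y^k\,d\gamma(y)$ for $k=0,1,2,\ldots$.
\end{proposition}

\begin{proof}
Fix $t<0$ and put $\chi(x):=x/\sinh x$. Then
\[
\frac{d}{db}P_{b,1/2-b}(t)=e^{(1/2-b)t/\alpha}\,\chi\Big(\frac{t}{2\alpha}\Big)-e^{bt/\beta}\,\chi\Big(\frac{t}{2\beta}\Big).
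\]
For $b<\beta/2$ this is negative, since $(1/2-b)/\alpha>1/2>b/\beta$ and $\chi(x)$ decreases with $|x|$.
Therefore
\[
P_{b,c}(t)\ge P_{b,1/2-b}(t)\ge P_{b_0,c_0}(t)\ge0.
\]
By (\ref{levyg}), $g(z)=\int_{(0,1]}y^z\,d\gamma(y)$ for $z>0$.
As $g$ is continuous at $0$, this holds for $z=0$ too.
\end{proof}

\section{Zeros of the density}

The coefficients of $V_{b,c}$ may change sign infinitely often, so Descartes' rule does not bound
the number of its zeros. However, by Proposition~\ref{dual}, $V_{b,c}$ is a positive mixture of dilations
of the rational function $\sum_kw_ku^k$. We will find a second order differential operator which
commutes with dilations and makes this rational function positive.

\begin{lemma}\label{trig}
Let $0\le\varphi<\theta<\pi/2$, $0<L<\pi/2$ and
\[
H(u):=\sum_{j=1}^{\infty}j\,\sin(j\theta-\varphi)\,\sin(j\theta-\varphi-L)\,u^j.
\]
Then there is $\lambda\ge1$ such that $uH'(u)-\lambda H(u)>0$ for all $u\in(0,1)$.
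\end{lemma}

\begin{proof}
We have $2H=H_1\cos L-H_2\sin L$, where
\[
H_1(u):=\sum_{j=1}^\infty j\big(1-\cos(2j\theta-2\varphi)\big)u^j,\qquad
H_2(u):=\sum_{j=1}^\infty j\sin(2j\theta-2\varphi)\,u^j.
\]
The coefficients of $H_1$ are nonnegative and the first one is positive.
Hence $H_1>0$ on $(0,1)$, and $m(u):=uH_1'(u)/H_1(u)$ is nondecreasing on $[0,1)$, with $m(0)=1$.

We claim that $R:=H_2/H_1$ has negative derivative on $(0,1)$. Define $\eta\in(\theta,\pi/2)$ by
$\tan\eta=\frac{1+u}{1-u}\tan\theta$. Then $d\eta/du>0$ and
\[
e^{-\mathrm{i}\theta}-ue^{\mathrm{i}\theta}=(1-u)\frac{\cos\theta}{\cos\eta}\,e^{-\mathrm{i}\eta}.
\]
It follows that
\[
\sum_{j=1}^\infty je^{2\mathrm{i}(j\theta-\varphi)}u^j
=\frac{ue^{-2\mathrm{i}\varphi}}{(e^{-\mathrm{i}\theta}-ue^{\mathrm{i}\theta})^2}=\frac{uZ}{(1-u)^2},
\qquad Z:=\frac{\cos^2\eta}{\cos^2\theta}\,e^{2\mathrm{i}(\eta-\varphi)},
\]
so $R=\Im Z/(1-\Re Z)$. Using $dZ/d\eta=2(\mathrm{i}-\tan\eta)Z$ we get
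\[
(1-\Re Z)^2\,\frac{dR}{d\eta}=2\big(\Re Z-\tan\eta\,\Im Z-|Z|^2\big)
=2|Z|\left(\frac{\cos\psi}{\cos\eta}-\frac{\cos^2\eta}{\cos^2\theta}\right),
\]
where $\psi:=3\eta-2\varphi\in(0,3\pi/2)$. If $\psi\ge\pi/2$ then this is negative because $\cos\psi\le0$.
If $\psi<\pi/2$ then $\eta<(2\theta+\psi)/3<\pi/2$, and concavity of $\log\cos$ gives
\[
\cos^2\theta\,\cos\psi\le\cos^3\frac{2\theta+\psi}{3}<\cos^3\eta.
\]
This proves the claim.

As $u\to1$ we have $Z\to0$, so $R\to0$. Thus $E:=\cos L-R\sin L$ has positive derivative on $(0,1)$
and is positive near $1$. Put $u_0:=\inf\{u\in(0,1):E(u)>0\}\in[0,1)$ and $\lambda:=m(u_0)$.
Then $(m-\lambda)E\ge0$ on $(0,1)$, and from $2H=H_1E$ we obtain
\[
2(uH'-\lambda H)=H_1\big((m-\lambda)E+uE'\big)>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{twozeros}
If $0<b<b_0$ and $1/2<b+c<1$ then $V_{b,c}$ has at most two zeros in $(0,1)$, counted with multiplicity.
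\end{theorem}

\begin{proof}
The assumptions imply that $\alpha<1/2$ and $0<c<1$. Put
\[
\ell:=\lfloor b/\alpha\rfloor,\qquad\theta:=\pi\alpha,\qquad\varphi:=\pi(b-\alpha\ell),\qquad L:=\pi(1-b-c),
\]
and take $H$ and $\lambda$ from Lemma~\ref{trig}. For the numbers $w_k$ of (\ref{coeff}) we have
\[
w_{\ell+j}=\sin(j\theta-\varphi)\,\sin(j\theta-\varphi-L).
\]
If $0\le k\le\ell$ then $b-\alpha k$ and $c+\alpha k$ lie in $[0,1)$, so $w_k\ge0$. Hence for $0<u<1$
\[
S(u):=\sum_{k=0}^\infty(k-\ell)(k-\ell-\lambda)\,w_ku^k\ge u^\ell\big(uH'(u)-\lambda H(u)\big)>0.
\]
Let $\vartheta:=x\,d/dx$. By (\ref{coeff}) and Proposition~\ref{dual},
\[
(\vartheta-\ell)(\vartheta-\ell-\lambda)V(x)=\frac{1}{\pi^2}\int_{(0,1]}S(xy)\,d\gamma(y)>0,\qquad0<x<1.
\]
Since $(\vartheta-r)f=x^{r+1}(x^{-r}f)'$, Rolle's theorem shows that each of the two factors lowers the number
of zeros in $(0,1)$, counted with multiplicity, by at most one. So $V$ cannot have three zeros.
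\end{proof}

\section{The necessary and sufficient conditions for positive definiteness}

We can now prove the main result.

\begin{theorem}\label{main}
Let $0<q\le p/2$, $a>0$, $a_1,a_2\in\mathbb{R}$, and use the notation (\ref{param})--(\ref{defV}).
The sequence (\ref{seq}) is positive definite if and only if
\[
b\ge0\qquad\mbox{and}\qquad c\ge\kappa(b),
\]
where the function $\kappa$ depends only on $\alpha$ and is given as follows.

1. If $b\ge b_0$ then $\kappa(b)=\max\{1/2-b,\,0\}$.

2. $\kappa(0)=\beta$.

3. If $0<b<b_0$ then the system
\begin{equation}\label{system}
V_{b,c}(x)=V_{b,c}'(x)=0,\qquad c>1/2-b,\quad0<x<1,
\end{equation}
has exactly one solution $(c,x)$, and $\kappa(b)$ is its first coordinate.
On $(0,1)$ the function $V_{b,c}$ has exactly two zeros, both simple, if $1/2-b<c<\kappa(b)$,
exactly one zero, which is double, if $c=\kappa(b)$, and no zero if $c>\kappa(b)$.
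\end{theorem}

\begin{proof}
By Proposition~\ref{reduction} we have to describe $\Sigma$, and we know that $b\ge0$, $c\ge0$ and $b+c\ge1/2$ on $\Sigma$.

Suppose that $b\ge b_0$. By Proposition~\ref{threepoints} and convexity, $\Lambda$ contains the segment
from $(b_0,c_0)$ to $(1/2,0)$. Increasing $b$ or $c$, we see that $(b,c)\in\Lambda\subseteq\Sigma$
whenever $c\ge\max\{1/2-b,0\}$. This proves the first part.

For $b=0$ we use $\Gamma(z)/\Gamma(\alpha z)=\alpha\Gamma(z+1)/\Gamma(\alpha z+1)$, which gives
\[
\Phi_{0,c}(z)=\alpha\rho\,\Phi_{\beta,c-\beta}(z+1).
\]
Proposition~\ref{reduction}, applied with $a$ and with $a+1$, shows that $(0,c)\in\Sigma$ if and only if
$(\beta,c-\beta)\in\Sigma$. By the first part this means that $c\ge\beta$.

Finally, let $0<b<b_0$. The segment from $(0,\beta)$ to $(b_0,c_0)$ lies in $\Lambda$, and $b+c\le\beta$ on it.
As $\Sigma$ is closed, $\kappa:=\min\{c:(b,c)\in\Sigma\}$ exists, and $1/2\le b+\kappa\le\beta<1$.
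For $c=1/2-b$ formula (\ref{D}) gives $D<0$, and by (\ref{taylor}) and (\ref{levyphi}) we have
$(\log\Phi)'(z)\sim-D/z^2$ as $z\to\infty$. Then $\Phi$ is eventually increasing, so
$(b,1/2-b)\notin\Sigma$ by Proposition~\ref{reduction}. Thus
\[
1/2<b+\kappa<1.
\]
Repeated use of Lemma~\ref{beta} shows that $V_{b,c}>0$ on $(0,1)$ for all $c>\kappa$.
In particular $(b,c)\in\Sigma$ if and only if $c\ge\kappa$.

For $1/2-b<c\le\kappa$ we have $c>0$ and $0<\mu<1/2$. By (\ref{defV}) and (\ref{edge}),
\begin{equation}\label{ends}
V_{b,c}(0)=\frac{1}{\Gamma(b)\Gamma(c)}>0,\qquad\lim_{x\to1^-}V_{b,c}(x)=+\infty,
\end{equation}
and the limit is locally uniform in $c$. If $c<\kappa$ then $V_{b,c}$ takes a negative value,
so it has two distinct zeros in $(0,1)$. By Theorem~\ref{twozeros} they are simple and there are no others.

Now take $c_j\nearrow\kappa$ and $x_j\in(0,1)$ with $V_{b,c_j}(x_j)<0$. In view of (\ref{ends}),
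the points $x_j$ stay in a compact subset of $(0,1)$. Let $x_0$ be a limit point.
Then $V_{b,\kappa}(x_0)\le0$, while $V_{b,\kappa}\ge0$, so $x_0$ is a multiple zero.
By Theorem~\ref{twozeros} it is double and it is the only zero.
Hence $(\kappa,x_0)$ is the unique solution of (\ref{system}).
\end{proof}

\section{The critical curve}

Here we assume that $\alpha<1/2$ and study the arc $c=\kappa(b)$, $0<b<b_0$.
First we compare positive definiteness with infinite divisibility.
Moments of Gamma type which are not infinitely divisible were found earlier, in a different family, in \cite{ksw}.

\begin{proposition}\label{notid}
If $b=0$ or $b\ge b_0$ then every positive definite sequence (\ref{seq}) is infinitely divisible.
If $0<b<b_0$ then (\ref{seq}) is infinitely divisible if and only if $c\ge\kappa_1(b)$, for a number $\kappa_1(b)$ satisfying
\begin{equation}\label{bounds}
\frac12-b<\kappa(b)<\kappa_1(b)\le\beta-\frac{\beta-c_0}{b_0}\,b.
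\end{equation}
\end{proposition}

\begin{proof}
The first statement follows from Proposition~\ref{threepoints} and the proof of Theorem~\ref{main}.
For $0<b<b_0$ put $\kappa_1(b):=\min\{c:(b,c)\in\Lambda\}$. The outer inequalities in (\ref{bounds})
were obtained in the same proof, so it remains to show that $(b,\kappa(b))\notin\Lambda$.

Let $(b,c)\in\Lambda$, $\mu>0$, and put $f(t):=V_{b,c}(e^{-t})$. By (\ref{mellinformula}) and (\ref{levyphi}),
the identity $-\Phi'=-(\log\Phi)'\cdot\Phi$ is the Laplace transform of
\[
tf(t)=\int_0^tf(\tau)P(t-\tau)\,d\tau,\qquad t>0
\]
(compare \cite{kp}). Both $f$ and $P$ are analytic on $(0,\infty)$, nonnegative and not identically zero.
Hence $f>0$ everywhere, which is false for $c=\kappa(b)$.
\end{proof}

\begin{theorem}\label{curve}
The function $\kappa$ is continuous on $[0,b_0]$ and real analytic on $(0,b_0)$, where $\kappa'<0$. As $b\to0^+$,
\begin{equation}\label{asymptotics}
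\kappa(b)=\beta-C_\alpha\sqrt{b}+O(b),\qquad
C_\alpha:=\left(\frac{2\,\Gamma(-\alpha)^2}{\Gamma(\beta)\Gamma(-\beta)\Gamma(-2\alpha)}\right)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
At a solution of (\ref{system}) we have $V''>0$. Dividing the inequalities of Lemma~\ref{beta} by $\varepsilon$
and letting $\varepsilon\to0$, we see that also $\partial_cV>0$ and $\partial_bV>0$ there.
The Jacobian of $(V,V')$ with respect to $(c,x)$ is therefore $\partial_cV\cdot V''\ne0$.
By the implicit function theorem and the uniqueness of the solution, $\kappa$ is analytic and
$\kappa'=-\partial_bV/\partial_cV<0$. Continuity at $b_0$ follows from (\ref{bounds}).

To prove (\ref{asymptotics}) put
\[
F(\varepsilon,C,X):=\varepsilon^{-2}\,V_{\varepsilon^2,\,\beta-\varepsilon C}(\varepsilon X/\rho).
\]
After this substitution every term of (\ref{defV}) is divisible by $\varepsilon^2$. So $F$ is analytic near $\varepsilon=0$, and
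\[
F(0,C,X)=\frac{1}{\Gamma(\beta)}+\frac{CX}{\Gamma(-\alpha)}+\frac{X^2}{2\,\Gamma(-2\alpha)\Gamma(-\beta)}.
\]
The numbers $\Gamma(-\alpha)$, $\Gamma(-2\alpha)$, $\Gamma(-\beta)$ are negative. Hence for $C=C_\alpha$
this quadratic polynomial has a double root $X_0>0$, and the Jacobian of $(F,\partial_XF)$ with respect to $(C,X)$
does not vanish at $(0,C_\alpha,X_0)$. Thus the equations $F=\partial_XF=0$ have a solution
$C=C_\alpha+O(\varepsilon)$, $X=X_0+O(\varepsilon)$. For small $\varepsilon>0$ it provides a solution of (\ref{system})
with $b=\varepsilon^2$, and by uniqueness $\kappa(\varepsilon^2)=\beta-\varepsilon C_\alpha+O(\varepsilon^2)$.
\end{proof}

The conditions in \cite{mp} are linear inequalities. For the full family even polynomial ones do not suffice.

\begin{corollary}
The set of triples $(\alpha,b,c)$ for which (\ref{seq}) is positive definite is not semialgebraic.
\end{corollary}

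\begin{proof}
Suppose it is. By (\ref{asymptotics}) and the Tarski--Seidenberg theorem the function $\alpha\mapsto C_\alpha^2$
is then semialgebraic on $(0,1/2)$, so $Q(\alpha,C_\alpha^2)=0$ there for a nonzero polynomial $Q$.
As $C_\alpha\ne0$, we may assume that $Q(\,\cdot\,,0)$ is not identically zero.
The equation persists for the meromorphic continuation of $C_\alpha^2$, which vanishes at
$\alpha=1/2,3/2,5/2,\ldots$. So $Q(\,\cdot\,,0)$ has infinitely many roots, a contradiction.
\end{proof}

\section{Some special cases}

Note that $b+c=a_1+a_2-a$. If this number is large enough then the criterion becomes linear.

\begin{corollary}\label{linear}
Let $0<q<p$, $a>0$ and
\begin{equation}\label{excess}
a_1+a_2-a\ge\max\{q,\,p-q\}/p.
\end{equation}
Then (\ref{seq}) is positive definite if and only if
\begin{equation}\label{simple}
\frac{a}{p}\le\min\left\{\frac{a_1}{q},\frac{a_2}{p-q}\right\},
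\end{equation}
and in this case it is infinitely divisible. For no $p,q$ can the bound in (\ref{excess}) be lowered.
\end{corollary}

\begin{proof}
We may assume that $q\le p/2$. Then (\ref{excess}) reads $b+c\ge\beta$, and (\ref{simple}) reads $b,c\ge0$,
which is always necessary. The set $\Lambda$ contains the segment from $(0,\beta)$ to $(\beta,0)$,
hence every point which satisfies both conditions. On the other hand $(0,c)\notin\Sigma$ for $0\le c<\beta$.
\end{proof}

Taking $a=r+1$, $a_1=s+1$, $a_2=r-s+1$, we find that the sufficient condition of Zhu \cite{zhu}
for the binomial coefficients along a ray is also necessary.

\begin{corollary}
Let $0<q<p$, $r>-1$, $s\in\mathbb{R}$. The sequence $\binom{np+r}{nq+s}$, defined through the gamma function,
is positive definite if and only if $0\le(r+1)q/p-s\le1$.
\end{corollary}

\textbf{Remark.}
Passing from $s_n$ to $s_{n+2N}$ preserves positive definiteness and does not change $b$ and $c$.
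So the conditions of Theorem~\ref{main} are necessary also for $a\le0$, however the initial terms are defined.
Up to order, the pair $(b,c)$ equals $\big(1-\frac{r+1}{p},\frac{r+1}{p}\big)$ for the binomial sequence and
$\big(1-\frac rp,1+\frac rp\big)$ for the Raney sequence, which is eventually negative if $r<0$.
Thus for $p>1$ Corollary~\ref{linear} gives back the ranges $-1\le r\le p-1$ and $0\le r\le p$ of \cite{mp},
the left endpoints being limit cases.

\textbf{Example.}
Let $p=3$, $q=1$, $a=3$. Then $b_0=\frac13-\frac{\sqrt{21}}{18}=0.0787\ldots$. The sequences
\[
\frac{(3n+2)!}{n!\,\Gamma(2n+2+c)}\qquad\mbox{and}\qquad\frac{(3n+2)!}{\Gamma(n+1+b)\,\Gamma(2n+5/2-b)}
\]
are positive definite if and only if $c\ge\frac23$ and $\frac13-\frac{\sqrt{21}}{18}\le b\le\frac12$, respectively.
The two lower bounds correspond to the endpoints of the critical curve.

\end{document}
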